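\documentclass[english]{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bus}{\mathsf{bus}}
\newcommand{\aux}{\mathsf{aux}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\slack}{\operatorname{slack}}
\newcommand{\pp}[1]{\smallskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proof}{{\bf \noindent Proof:\ }}{\hfill$\Box$\medskip}

\begin{document}

\title{A Tight Superpolynomial Lower Bound for Solving\\ Perturbed One-Clock Priced Timed Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The value functions of a one-clock priced timed game are piecewise linear, and solving the game means listing their pieces. The number of pieces can be exponential, but it is thought to be small in practice. We show that random perturbation of the costs does not make it polynomial. There are games with $m$ actions whose value functions have $m^{\Omega(\log m/\log\log m)}$ pieces with high probability after independent uniform noise of width $1/m$ is added to every cost. Hence no algorithm solves these games in smoothed polynomial time. The bound is tight: for every game, the sweep-line algorithm of Hansen, Ibsen-Jensen, and Miltersen runs in expected time $m^{O(\log m/\log\log m)}$ under such noise. For the lower bound we construct games that measure their own perturbation and cancel it by solving nested random subset sum problems.
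\end{abstract}

\section{Introduction}

Priced timed games model the design of a real-time controller that must reach a goal cheaply in a hostile environment \cite{ABM04,BCFL04}. Their value problem is undecidable with two clocks \cite{GOV25}, while games with one clock can be solved in exponential time \cite{BLMR06,Rut11,HIM13}. This paper is about the case of one clock. We call these games PTGs.

\pp{Informal description.} Two players move a pebble on a graph with $n$ states and $m$ actions. The owner of the current state waits for as long as he likes and then takes an action. Waiting is charged at a rate that depends on the state, and each action has a cost. An action may be restricted to an interval of clock values, its \emph{guard}, and it may reset the clock. Player~1 wants to reach a terminal state and pay little. Player~2 wants the opposite.

\pp{Values and event points.} The value of each state is a piecewise linear function of the clock. To \emph{solve} a game is to list the pieces of these functions. Their endpoints are the \emph{event points}, and $L$ denotes their number. Hansen, Ibsen-Jensen, and Miltersen \cite{HIM13} gave an algorithm whose time per event point is polynomial, so the complexity of solving PTGs comes down to the size of $L$. They reported a common belief that $L$ is small in practice, and conjectured that it is polynomial in games without guards and resets. Fearnley, Ibsen-Jensen, and Savani \cite{FIS20} disproved the conjecture.

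\pp{Example.} Suppose that one value function influences a state along two routes. Its oscillations can then appear twice at that state, provided that the costs of the routes differ by less than the amplitude of the oscillations. The games of \cite{FIS20} repeat such a doubling, and stage $i$ relies on a cost of $2^{-i}$. Noise of width $1/m$ spoils all but logarithmically many stages. This suggests that the conjecture is true in the sense of smoothed analysis \cite{ST04}, which would explain the belief about practice. We show that it is false for PTGs in that sense too, and determine by how much.

\subsection{Contributions}

Scale the game so that the clock, the rates and the costs lie in $[0,1]$. An adversary chooses the graph, the guards and the rates. The costs are independent random variables with densities at most $\phi$, also chosen by the adversary.

\begin{enumerate}
\item\label{c-low} {\em A superpolynomial lower bound.} For every $\phi\ge m$ there are games without resets, with each cost uniform on an interval of length $1/\phi$, for which $L\ge m^{\Omega(\log m/\log\log m)}$ with probability $1-o(1)$. Every cost is perturbed, and by the same amount. Since $L$ bounds the size of the output from below, the result applies to all algorithms and needs no complexity assumption.
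\item {\em Upper bounds showing that the construction is optimal.}
\begin{enumerate}
\item\label{c-up} For every game, both $\E[L]$ and the expected running time of the algorithm of \cite{HIM13} are at most $(m\phi)^{O(\log m/\log\log m)}$. Thus for $m\le\phi\le m^{O(1)}$ the smoothed complexity of solving PTGs is
\[
m^{\Theta(\log m/\log\log m)} .
\]
\item\label{c-dag} For acyclic games, $\E[L]=O(n^3m^2\phi)$. The games of \cite{FIS20} are acyclic, so noise does destroy them, and any superpolynomial lower bound has to use cycles.
\end{enumerate}
\end{enumerate}
Running times refer to the unit-cost Real RAM, as in \cite{HIM13}.

Cycles matter because a play can use the same action many times. Read backwards in time, a game with cycles is a machine that can pass a stored number through an action repeatedly, and so can compute with the perturbed cost of that action. We show that the machine can compute exactly, although all its own parts are perturbed. It uses this ability to select routes whose costs nearly agree. With $\Theta(\log m)$ routes of one precision it builds a route that is more precise by a factor $m^{\Omega(1)}$. There is room for $\Theta(\log m/\log\log m)$ levels of this recursion, and each level multiplies the number of event points by $m^{\Omega(1)}$.

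\subsection{History of problem and related research}

Bouyer, Larsen, Markey, and Rasmussen \cite{BLMR06} solved PTGs in triply exponential time. Rutkowski \cite{Rut11} reduced this to $2^{O(n^2+m)}$, and Hansen {\em et al.}\ \cite{HIM13} to $m12^nn^{O(1)}$. Besides their examples with exponentially many event points, Fearnley {\em et al.}\ \cite{FIS20} proved that computing a value is PSPACE-hard. Negative weights are treated in \cite{BGHLM22,MPR25}. The bounds there depend on the size of integer weights and do not apply to continuously perturbed costs.

Perturbing costs while the rest of the instance stays adversarial is a standard model \cite{BV06}. It makes the number of breakpoints in the successive shortest path algorithm polynomial \cite{BCMRR15}. It also gives polynomial algorithms for deterministic discounted and mean-payoff games, as shown by Loff and Skomra \cite{LS24,LS26} and by Asadi, Chatterjee, and Luo \cite{ACL26}. Our lower bound separates PTGs from those games. Christ and Yannakakis \cite{CY23} proved superpolynomial smoothed lower bounds for policy iteration. These concern particular algorithms for a problem that is solvable in polynomial time.

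Several ideas come from elsewhere. Multiplying oscillations by merging routes is the idea of \cite{FIS20}. We use Lueker's theorem on random subset sums \cite{Lue98}, and building small numbers from larger ones in rounds recalls the differencing method of Karmarkar and Karp \cite{KK82}. Subtracting in a monotone system by raising a common offset is used by Balaji {\em et al.}\ \cite{BKNPS19}. Storing an error in order to cancel it is the principle of auto-zeroing in analog circuits \cite{ET96}. Our upper bound removes cycles in rounds, as Fenner, Gurjar, and Thierauf \cite{FGT16} do for bipartite matching.

\subsection{Organization of paper}

Section~\ref{sec-def} contains the definitions. The lower bound is built in three stages. In Section~\ref{sec-chain} there is no time, and we show how to tune the cost of a route. In Section~\ref{sec-mult} we add time and use tuned routes to multiply event points. In Section~\ref{sec-game} we construct a game that carries out the tuning by itself. Section~\ref{sec-upper} proves the upper bounds.

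Contribution~\ref{c-low} is Theorem~\ref{thm:lower}, contribution~\ref{c-up} is Theorem~\ref{thm:upper}, and contribution~\ref{c-dag} is Theorem~\ref{thm:dag}. Logarithms are to base 2.

\section{Priced timed games}\label{sec-def}

\pp{Formal definition.} A PTG $G$ has $n$ states, each owned by Player~1 (a \emph{min state}) or Player~2 (a \emph{max state}), a terminal state $\perp$, $m$ actions, and a horizon $T$. State $k$ has a rate $r_k\ge0$. Action $e$ leads from $s(e)$ to $d(e)$ and has a cost $c_e\ge0$ and a guard $I_e\subseteq[0,T]$, which is an interval. Some actions are \emph{resets}.

We measure time by $y$, the horizon minus the clock. A play therefore moves towards $y=0$, while values are determined in order of increasing $y$. Words such as ``before'' and ``after'' always refer to increasing $y$. We assume that each state has an action whose guard contains $0$. In particular $n\le m$.

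\pp{Plays and values.} In configuration $(k,y)$ the owner of $k$ chooses an action $e$ with $s(e)=k$ and a time $y'\in I_e$ with $y'\le y$. Player~1 pays $r_k(y-y')+c_e$. Play continues from $(d(e),y'')$, where $y''=T$ if $e$ is a reset and $y''=y'$ otherwise. It ends at $\perp$, and infinite plays cost $\infty$. The values exist \cite{BLMR06} and satisfy $v_\perp=0$ and
\begin{equation}\label{eq:bellman}
v_k(y)=\inf_{e,y'}\big\{r_k(y-y')+c_e+v_{d(e)}(y'')\big\}
\end{equation}
at min states, and the same equation with $\sup$ at max states.

\pp{Event points.} A time $y\in(0,T)$ is an \emph{event point} if some $v_k$ is neither affine nor identically $\infty$ on any neighborhood of $y$. Let $L(G)$ be their number. The endpoints of the guards cut $(0,T)$ into at most $2m+1$ open intervals, which we call \emph{slabs}. Let $G^{[i]}$ be the variant of $G$ in which plays with more than $i$ resets cost $\infty$. In $G^{[i]}$ a reset acts as an action to $\perp$ whose cost includes a value of $G^{[i-1]}$. We use the following known facts.

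\begin{theorem}[\cite{BLMR06,HIM13}]\label{thm:known}
On each slab, each value function of $G$ or $G^{[i]}$ is either identically $\infty$, or continuous and piecewise linear with slopes in $\{0,r_1,\dots,r_n\}$. Each of these games has at most $m^{O(1)}12^n$ event points. The game $G^{[n]}$ has the same values as $G$, and the algorithm of \cite{HIM13} solves $G$ in time $m^{O(1)}\sum_{i=0}^n(1+L(G^{[i]}))$.
\end{theorem}

\pp{Perturbed games.} A random PTG is \emph{$\phi$-smooth} if $T=1$, all rates are in $[0,1]$, everything except the costs is fixed, and the costs are independent with densities at most $\phi$ on $[0,1]$.

\section{Tuning the cost of a route}\label{sec-chain}

Lueker's theorem \cite{Lue98}, in the form stated in \cite[Theorem 1]{dC22}, says the following. There is a constant $C$ such that for $0<\epsilon<1/3$, if at least $C\log(1/\epsilon)$ numbers are drawn independently and uniformly from $[-1,1]$, then with probability at least $1-\epsilon$ every point of $[-1,1]$ is within $\epsilon$ of a subset sum.

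\begin{lemma}\label{lem:subset}
There is a constant $\alpha\in(0,1)$ such that the following holds for all large $b$. Let $o_1,\dots,o_b$ be independent, each with density at least $1/(80\rho)$ on $[-\rho/2,\rho/2]$. With probability at least $1-2^{-\alpha b}$, every $z$ with $|z|\le b^{3/4}\rho$ is within $2^{-\alpha b}\rho$ of a subset sum.
\end{lemma}

\begin{proof}
The law of $o_a$ is a mixture giving weight $1/80$ to the uniform law on $[-\rho/2,\rho/2]$. By Chernoff's bound, two things hold with probability $1-2^{-\Omega(b)}$. The first half of the numbers has at least $b/1000$ members in each of $[\rho/4,\rho/2]$ and $[-\rho/2,-\rho/4]$, and at least $b/200$ members of the second half are drawn from the uniform law. A subset of the first half then comes within $\rho/2$ of $z$. Apply Lueker's theorem, scaled by $\rho/2$, to the second half.
\end{proof}

\pp{Parameters.} We take $1/\alpha$ to be an integer and $b$ to be a large multiple of it. Put
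\[
\beta=2^{-\alpha b},\quad \rho_i=(4\beta)^i,\quad \mu_i=b^2\rho_i,\quad \delta_i=4^{-b}\rho_{i+1},\quad
F=\lfloor 2^{\alpha b/4}\rfloor,\quad J=\Big\lfloor\frac{\alpha b}{4\log(5b)}\Big\rfloor .
\]
The final game will have size $2^{O(b)}$ and at least $F^J$ event points.

\pp{Chains.} A chain is a circuit of min nodes and max nodes, joined by wires, that maps a real input to a real output. A \emph{$j$-chain} starts with a \emph{free wire}, which adds a number $t$ to the input and leads to a max node with no other input. This is followed by $j$ \emph{blocks} in series, of levels $0,\dots,j-1$. A block of level $i$ consists of $b$ \emph{switches} of level $i$ in series. Such a switch contains its own $i$-chain $C$ and three more nodes, and computes
\[
p\ \longmapsto\ \max\big\{\min\{p,-\chi\},\ \min\{C(p),\chi\}\big\}.
\]
The constant $\chi$ is the \emph{control} of the switch. The values $\chi$ and $-\chi$ arrive on two \emph{control wires}. Every chain has its own number $t$. By induction, a $j$-chain has at most $(5b)^j$ nodes.

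We use $JF$ \emph{outer} chains $C_{j,\ell}$, for $1\le j\le J$ and $1\le\ell\le F$, where $C_{j,\ell}$ is a $j$-chain. The chains inside switches are \emph{inner}. In total there are at most $J2^{\alpha b/2}$ nodes, and hence at most that many chains and blocks. In this section we assume that the numbers $t$ are independent, and that each of them satisfies
\begin{equation}\label{eq:t}
t\text{ has density at least }1/20\text{ on }[-1,1],\qquad \Pr[\,|t|>b^{2/3}]\le 2^{-b}.
\end{equation}

\pp{Targets and offsets.} Each chain has a \emph{target} $U$. It is $2\ell\rho_j$ for $C_{j,\ell}$, it is $0$ for a $0$-chain, and it is a number in $[-\rho_j,\rho_j]$ for an inner $j$-chain with $j\ge1$. Each block of level $i$ has a \emph{threshold} $\theta\in[\rho_{i+1}/4,\rho_{i+1}/2]$.

We define the \emph{offset} of a $j$-chain recursively. Let $z_0=t-U$. If the chains in its block of level $i$ have offsets $o_1,\dots,o_b$, put
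\[
D_Q=z_i+\sum_{a\in Q}o_a\qquad\text{for }Q\subseteq\{1,\dots,b\}.
\]
Take the lexicographically first $Q$ with $|D_Q|\le\theta$, or $Q=\emptyset$ if there is none. The switches in $Q$ are \emph{selected}, and $z_{i+1}=D_Q$. The offset of the chain is $o=U+z_j$. It equals $t$ plus the offsets of the chains in the selected switches.

Call the outcome \emph{good} if all of the following hold.
\begin{itemize}
\item Every $|t|$ is at most $b^{2/3}$.
\item Every block has a set $Q$ with $|D_Q|\le\theta$.
\item In every block of level $i$, all $Q$ satisfy $\big||D_Q|-\theta\big|\ge\delta_i$.
\end{itemize}
In a good outcome, $|z_i|\le b^{3/4}\rho_i$ in every chain, $|o-U|\le\rho_j/2$ for every $j$-chain with $j\ge1$, and $|o|\le b^{2/3}\rho_i$ for every inner $i$-chain.

\begin{lemma}\label{lem:good}
Choose the thresholds and the targets of the inner chains independently and uniformly from their ranges. Then the outcome is good with probability $1-o(1)$ as $b\to\infty$, uniformly over all distributions satisfying \eqref{eq:t}.
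\end{lemma}

\begin{proof}
Call a block of level $i$ \emph{rich} if every $z$ with $|z|\le b^{3/4}\rho_i$ is within $\beta\rho_i=\rho_{i+1}/4$ of a subset sum of its offsets $o_1,\dots,o_b$. If all blocks of a chain are rich and $|z_0|\le b^{3/4}$, then by induction each block has a set $Q$ with $|D_Q|\le\theta$, and $|z_{i+1}|\le\rho_{i+1}/2$.

We show by induction on $j$ that the offset of an inner $j$-chain has density at least $1/(80\rho_j)$ on $[-\rho_j/2,\rho_j/2]$. The offsets in one block depend on disjoint sets of random variables, so Lemma~\ref{lem:subset} then shows that a block of level $j$ is rich with probability at least $1-\beta$.

For $j=0$ the claim follows from \eqref{eq:t}. Let $j\ge1$. With probability at least $1-j\beta\ge1/2$, all $j$ blocks of the chain are rich. Condition on its thresholds and on everything in its nested chains, and suppose that this event occurs. Then $z_j$ is a function of $z_0$ alone, and $|z_j|\le\rho_j/2$ when $|z_0|\le1/2$. The pair $(U,z_0)$ has density at least $1/(40\rho_j)$ on $[-\rho_j,\rho_j]\times[-1/2,1/2]$. Integrating over $z_0$, we find that $U+z_j$ has density at least $1/(40\rho_j)$ on $[-\rho_j/2,\rho_j/2]$. This proves the claim.

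The numbers $D_Q$ of a block are independent of its threshold. So the probability that $\theta$ is within $2\delta_i$ of some $|D_Q|$ is at most $2^b\cdot4\delta_i/(\rho_{i+1}/4)=16\cdot2^{-b}$. Altogether the outcome fails to be good with probability at most $J2^{\alpha b/2}(\beta+17\cdot2^{-b})=o(1)$.
\end{proof}

\pp{Correct controls.} The control of a switch of level $i$ is \emph{correct} if it is $\mu_i$ when the switch is selected and $-\mu_i$ otherwise. With correct controls, a chain adds its offset to every small enough input. We put $\rho_{-1}=\infty$ in the next two lemmas.

\begin{lemma}\label{lem:transparent}
Suppose that the outcome is good and that all switches of level below $i$ have correct controls. In any chain with at least $i$ blocks, the free wire followed by the first $i$ blocks maps $x$ to $x+U+z_i$ whenever $|x+U|\le\rho_{i-1}$.
\end{lemma}

\begin{proof}
The case $i=0$ is the definition of $z_0$. Assume the statement for $i$, and let $|x+U|\le\rho_i$. Then the block of level $i$ receives $x+U+z_i$. Any number $p$ obtained from this by adding some of $o_1,\dots,o_b$ satisfies
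\[
|p|\le(1+b^{3/4}+b^{5/3})\rho_i\le\mu_i .
\]
The target $U'$ of the $a$-th chain of the block satisfies $|p+U'|\le\mu_i+\rho_i\le\rho_{i-1}$. By the induction hypothesis, that chain maps $p$ to $p+o_a$. If $p$ is the input of the $a$-th switch, then both $p$ and $p+o_a$ lie in $[-\mu_i,\mu_i]$. So the switch outputs $p+o_a$ if $\chi=\mu_i$, and $p$ if $\chi=-\mu_i$. The block therefore outputs $x+U+z_{i+1}$.
\end{proof}

\pp{Programs.} A \emph{program} is a straight-line program that starts from the value $0$ and has the operations
\[
-x,\qquad \min\{x,x'\},\qquad \max\{x,x'\},\qquad x+t,\qquad x+\kappa .
\]
Here $x$ and $x'$ are values already computed, $t$ belongs to one of the chains, and $\kappa$ is a constant with $|\kappa|\le b^2$. A program cannot add two computed values, and it cannot branch. These are the operations that a game will be able to perform.

\begin{lemma}\label{lem:program}
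For any targets and thresholds there is a program of length $2^{O(b)}$ that, in every good outcome, computes all correct controls and the offsets of all outer chains.
\end{lemma}

\begin{proof}
We treat the blocks in order of increasing level. Consider a block of level $i$, and suppose that the controls of lower levels have been computed. The program can then evaluate, at any computed value, the part of the chain that precedes the block, and also each chain inside the block.

Let $|x|\le\mu_i$ and fix $Q$. Evaluate the preceding part at $x-U$, and pass the result through the chains with indices in $Q$, one after another. By Lemma~\ref{lem:transparent} the first evaluation gives $x+z_i$ and the last gives $x+D_Q$. The lemma applies because all these values are at most $2\mu_i$ in absolute value, and $2\mu_i+\rho_i\le\rho_{i-1}$. Negating before and after gives $x-D_Q$.

For each $\Delta\in\{\theta-D_Q,\theta+D_Q\}$, start from $x=0$ and repeat
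\[
x\leftarrow\max\{-\mu_i,\min\{\mu_i,x+\Delta\}\}
\]
$\lceil\mu_i/\delta_i\rceil=2^{O(b)}$ times. Since $|\Delta|\ge\delta_i$, the result is $\mu_i$ if $\Delta>0$ and $-\mu_i$ otherwise. The minimum of the two results is $\mu_i$ if $|D_Q|\le\theta$, and $-\mu_i$ if not. On the values $\pm\mu_i$, the operations $\min$, $\max$ and negation are the Boolean operations. So a further $2^{O(b)}$ operations find, for each switch, whether it belongs to the first such $Q$. This gives its correct control.

Finally, $C_{j,\ell}(0)$ is the offset of $C_{j,\ell}$ by Lemma~\ref{lem:transparent}, because $2F\rho_j\le\rho_{j-1}$.
\end{proof}

\section{Multiplying event points}\label{sec-mult}

Throughout this section the outcome is good and the controls are correct. Write $o_{j,\ell}$ for the offset of $C_{j,\ell}$.

\pp{The multiplier.} Signals are now functions of time $y\in[-1,1]$. Chains act on them pointwise. A \emph{slow node} with drift $\sigma>0$ is a min node that turns the input $g$ into
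\[
\mathrm{Slow}_\sigma[g](y)=\inf_{-1\le y'\le y}\{g(y')+\sigma(y-y')\}.
\]
Its output follows $g$, except that it never rises faster than $\sigma$. Let $\sigma_j=1/(2^{j+1}-1)$. The \emph{multiplier} is the circuit defined by $f_0(y)=-|y|$ and
\[
f_j=\max_{1\le\ell\le F}\ \mathrm{Slow}_{\sigma_j}\big[\max\{C_{j,\ell}(f_{j-1}),\,-o_{j,\ell}\}\big]\qquad(1\le j\le J).
\]
Each constant $-o_{j,\ell}$ arrives on a control wire. We also write $f_j$ for the node that carries this signal.

A chain only brings its offset near its target. The remaining error at the first stage is far larger than the amplitude at the last stage. The constant $-o_{j,\ell}$ and the slow node remove this error exactly, by turning it into a delay.

\pp{Peaks.} Let $h_j=\sigma_j\rho_j/2$. A time $y_0$ is a \emph{peak} of $f_j$ if
\[
f_j(y)=\min\{\sigma_j(y-y_0),\ y_0-y\}\qquad\text{for all }y\in[y_0-h_j/\sigma_j,\ y_0+h_j].
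\]

\begin{lemma}\label{lem:peaks}
The function $f_j$ has at least $F^j$ peaks.
\end{lemma}

\begin{proof}
The time $0$ is a peak of $f_0$. Let $j\ge1$, and shift time so that a given peak of $f_{j-1}$ is at $0$. Write $\sigma=\sigma_{j-1}$ and $h=h_{j-1}$. The offsets $o_{j,\ell}$ are at least $\rho_j$ and differ pairwise by at least $\rho_j$. They also satisfy $2o_{j,\ell}\le(4F+1)\rho_j\le h$, since $F2^J\beta\le2^{-\alpha b/2}$.

Fix $\ell$, let $o=o_{j,\ell}$, and consider the interval $[-h/\sigma,h]$. There $f_{j-1}$ lies in $[-\rho_{j-1},0]$, and the target of $C_{j,\ell}$ lies in $[0,\rho_{j-1}]$. By Lemma~\ref{lem:transparent}, the input of the slow node is $\max\{f_{j-1}+o,-o\}$. It equals $-o$ up to time $-2o/\sigma$, rises with slope $\sigma$ up to time $0$, and then equals $\max\{o-y,-o\}$.

The input is at least $-o$ at all times, so the same holds for the output. The output is therefore $-o$ up to time $-2o/\sigma$. It then rises with slope $\sigma_j<\sigma$ until it meets the input. Since $1/\sigma_j=1+2/\sigma$, they meet at time $o$ and height $0$. Thus on $[-h/\sigma,h]$ the output is
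\[
\max\big\{-o,\ \min\{\sigma_j(y-o),\ o-y\}\big\}.
\]
This is at least $-h_j$ on $[o-h_j/\sigma_j,o+h_j]$. That interval is at distance at least $\rho_j/2$ from the other offsets, so the other slow nodes output at most $-h_j$ on it. Hence $o$ is a peak of $f_j$.

We have found $F$ peaks of $f_j$ in $(0,h)$. These intervals are disjoint for different peaks of $f_{j-1}$, because $f_{j-1}$ is strictly decreasing on each of them.
\end{proof}

\section{A game that cancels its own perturbation}\label{sec-game}

We now build a game that first runs the program of Lemma~\ref{lem:program} on its own costs and then runs the multiplier. We work with a large horizon and rescale at the end. Each cost is a \emph{base cost} plus independent noise that is uniform on $[-\eta,\eta]$.

\pp{Drifts.} State $k$ has rate $1+\sigma(k)$, where $\sigma(k)\in[-1,1]$ is its \emph{drift}. Put $w_k(y)=v_k(y)-y$. There are no resets. The only action to $\perp$ leaves the \emph{ground} state, a max state of drift $0$ with no other action. This action is always available and has base cost $\eta$, so $w$ is a constant in $[0,2\eta]$ at the ground.

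At any other state, let the \emph{input} $g_k(y)$ be the minimum or maximum, according to the owner, of $c_e+w_{d(e)}(y)$ over the actions available at $y$. Then \eqref{eq:bellman} becomes
\begin{equation}\label{eq:drift}
w_k(y)=\inf_{y'\le y}\{g_k(y')+\sigma(k)(y-y')\},
\end{equation}
with $\sup$ at max states. From now on ``value'' means $w_k$. A min state of drift $1$ or a max state of drift $-1$ is called \emph{fast}. Once a fast state equals its input, it continues to do so for as long as the input is continuous with slopes in $[-1,1]$. A max state of drift $0$ holds the largest input that it has seen.

\subsection{The construction}

\pp{Nodes and wires.} We extend the multiplier to a network with the following parts.
\begin{itemize}
\item The node $f_0$ becomes a min node. It has a control wire and a wire from a new max node $u_0$, which also has a control wire.
\item There are max nodes $X_1,\dots,X_q$ and $Y_1,\dots,Y_q$, called \emph{registers}, where $q=2^{O(b)}$. Each control wire starts at its own register $X_i$.
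\item There is a max node $\bus$, with wires $X_i\to\bus\to Y_i$ and \emph{return wires} $Y_i\to X_i$ for all $i$, and wires $f_j\to\bus$ for $0\le j\le J$.
\item There is a min node $\aux$, with wires $X_1\to\aux$, $X_2\to\aux$ and $\aux\to\bus$.
\end{itemize}
Without the return wires the network is acyclic. Give the nodes integer heights that increase strictly along all other wires, with all $X_i$ at one height and all $Y_i$ at one height. Let $N$ be the number of nodes of the multiplier, including $u_0$, and put $\eta=1/(4N)$ and $M=3/\eta^2$.

\pp{States and actions.} Each node is a state of the same type. Registers have drift $0$, slow nodes have their drifts $\sigma_j$, and the other nodes are fast.

A wire $u\to u'$ becomes a path of actions from $u'$ to $u$, all of them always available. The direction is reversed because values flow against the actions. The path has $M$ actions for a free wire and two for any other wire. Its inner states are fast. The one next to $u'$ is the \emph{valve} of the wire, and it is a min state if $u'$ is a max node and vice versa. The other inner states are max states.

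The \emph{cost} of a wire is the total cost of its path. Its base cost is $M$ times the difference in height. The return wires have a common base cost of at least $M$, so that all cycles $\bus\to Y_i\to X_i\to\bus$ have the same base cost $Z$, to be fixed below. The action from $u'$ to the valve has base cost $\eta$, and the other actions of the path share the rest equally. All costs are then non-negative, and every wire costs at least $10$.

\pp{Opening and closing wires.} The game follows a fixed schedule that says when each wire is \emph{closed}. This is a finite union of closed intervals, the first of which starts at $y=0$. At other times the wire is \emph{open}. For each of these intervals the valve gets an action to the ground with that interval as its guard. The base cost of the action is $\eta$ at a min valve and $2P$ at a max valve. Here $P$ is a bound, fixed below, on the sum of $b^2$, the total cost of all wires, and the largest value that the schedule writes into a register.

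By \eqref{eq:drift}, a closed wire offers at most $6\eta<1$ to a max node and more than $P$ to a min node. This takes effect at the instant of closing. In particular, a register does not change while its incoming wire is closed. Indeed, its input is constant until the wire is first opened, and after its first write it holds at least $10$.

All values are non-negative. To see this, let Player~2 wait only at the ground, until $y=0$; then all time is spent at rates of at least $1$. As long as the registers obey the bound in the definition of $P$, all values are at most $3P+1$. This follows by induction along the wires, since a min state never exceeds its input and a max state never exceeds the largest input that it has seen. Let $W$ be the number of states times $4P\cdot2^{J+1}$.

\begin{lemma}\label{lem:settle}
Suppose that the set of open wires is constant during a period of length $W$, that none of them enters a register, and that each of them starts at a register or at a node entered by an open wire. At the end of the period, each node entered by an open wire has as its value the minimum or maximum, over these wires, of the value at the start of the wire plus its cost.

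If we then open the wire into a register for time $W$, where this wire starts at such a node or at a register, and the register feeds no open wire, the register takes the larger of its old value and the value offered by the wire.
\end{lemma}

\begin{proof}
Each state other than a register or the ground has a drift of absolute value at least $2^{-J-1}$, positive at min states and negative at max states. By \eqref{eq:drift}, it equals its input once the input has been constant for time $4P\cdot2^{J+1}$. Apply this to the states on the open wires and to the nodes they enter, in topological order. An open wire then offers a number between $10$ and $P$, so closed wires do not affect the input of a node that has an open wire.

For the second statement, the valve in front of the register is a min state with constant input. It reaches that input and never exceeds it.
\end{proof}

We call the second operation, followed by closing the wire, a \emph{write}.

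\pp{Reduced costs.} The \emph{tree wires} are the wires into $\bus$, the wire $u_0\to f_0$, and all wires of the multiplier that are neither free wires nor control wires. Every node other than $\bus$ and the $Y_i$ has exactly one outgoing tree wire. Let $\pi(u)$ be the cost of the tree path from $u$ to $\bus$. The \emph{level} of $u$ is $w_u+\pi(u)$, and the \emph{reduced cost} of a wire $e$ from $u$ to $u'$ is
\[
\hat c_e=c_e+\pi(u')-\pi(u).
\]
Levels obey the same equations as values, with reduced costs in place of costs. Tree wires have reduced cost $0$, and the base costs cancel in every reduced cost. We define the number $t$ of a chain to be the reduced cost of its free wire.

\begin{lemma}\label{lem:t}
Conditioned on all costs outside the free wires, the numbers $t$ are independent and satisfy \eqref{eq:t}.
\end{lemma}

\begin{proof}
Each $t$ is the sum of the $M$ noise terms of its own wire and a shift that comes from two tree paths. These paths have at most $2N$ actions each, so the shift is at most $4N\eta=1$ in absolute value. The sum has variance $M\eta^2/3=1$. By the local limit theorem its density tends uniformly to the standard normal density, which exceeds $0.053$ on $[-2,2]$. By Hoeffding's inequality the sum exceeds $s$ in absolute value with probability at most $2\exp(-s^2/6)$. Take $s=b^{2/3}-1$.
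\end{proof}

\subsection{Computing exactly}

Write $x_i$ for the level of $X_i$. Let $\hat c_1$ and $\hat c_2$ be the reduced costs of the two wires into $\aux$. By Lemma~\ref{lem:settle} we can put any of the following numbers on $\bus$ and write it into any $Y_i$.
\begin{enumerate}
\item[(a)] $x_j$ plus the reduced cost of any path from $X_j$ to $\bus$ without return wires. We open only the wires of that path. The direct wire gives $x_j$ itself.
\item[(b)] $\max\{x_j,x_{j'}\}$.
\item[(c)] $\min\{x_1+\hat c_1,\,x_2+\hat c_2\}$.
\item[(d)] $x_1+\hat c_1+\kappa$, for a constant $0\le\kappa\le b^2$.
\end{enumerate}
For (d), write $x_1+\hat c_1$ through $\aux$, but leave the wire $\bus\to Y_i$ open. Then close $X_1\to\aux$, and close $\bus\to Y_i$ exactly $\kappa$ time units later. In between, $\aux$ rises with slope $1$, and the fast states after it and the register follow.

\pp{Rounds.} In a \emph{round}, we write a number $\xi_i$ of one of these forms into $Y_i$, for $i=1,\dots,q$ in turn. We then write each $Y_i$ into $X_i$. Provided that every write exceeds the old content of its register, the result is
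\[
x_i\leftarrow\xi_i+\gamma_i\qquad(1\le i\le q),
\]
where $\gamma_i$ is the cost of the cycle $\bus\to Y_i\to X_i\to\bus$.

The proviso holds if $Z$ is large. Suppose that there are $2^{O(b)}$ rounds. Initially all $x_i$ are within $1$ of a common number $x^0$. A round adds $Z$, together with noise terms and a constant of total size $2^{O(b)}$. So there is a bound $K_0=2^{O(b)}$, independent of $Z$ and of the noise, such that after $a$ rounds all $x_i$, and all $\xi_i$ of the next round, are within $K_0$ of $x^0+aZ$. Choose $Z=2^{O(b)}$ with $Z>2K_0$. Then each write exceeds the previous content, by induction on the rounds. We can now fix $P=2^{O(b)}$, and then $W=2^{O(b)}$.

\pp{Steps.} The numbers $\gamma_i$ are random and differ from each other. To make this harmless, we follow each round by $q-1$ rounds with $\xi_{i+1}=x_i$, indices taken modulo $q$. Each number then passes through each of the $q$ cycles exactly once, and gains $\Gamma=\gamma_1+\dots+\gamma_q$. We call these $q$ rounds a \emph{step}. After renumbering the destinations in its first round, a step performs the simultaneous assignment
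\[
x_i\leftarrow\xi_i+\Gamma\qquad(1\le i\le q)
\]
for any choice of the $\xi_i$ among (a)--(d).

\begin{lemma}\label{lem:machine}
Let a program of length $2^{O(b)}$ be given, and assign one of its values to each control wire. There is a schedule of $2^{O(b)}$ steps, independent of the noise, with the following property. At its end, for some number $x^*$, each control wire $e$ starts at a register of level $x^*+\chi_e-\hat c_e$, where $\chi_e$ is the value assigned to $e$.
\end{lemma}

\begin{proof}
The first step copies $x_1$ to all registers. From then on one register serves as the origin, and each register represents the difference between its level and that of the origin. The term $\Gamma$ does not change these differences. Steps can copy and permute the registers at will. So by (a) we can add the reduced cost of any path from a register to $\bus$ to any one register. We can also subtract it, by adding it to all the other registers, including the origin.

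Let $e$ be a free wire, a control wire or a wire into $\aux$, leading from $u$ to $u'$. Take a path from some $X_j$ to $u$, possibly empty. Continue it once by $e$ and the tree path from $u'$, and once by the tree path from $u$. The reduced costs of the two resulting paths differ by $\hat c_e$. Hence we can add or subtract $\hat c_e$, and in particular any $t$.

Subtracting $\hat c_1$ and $\hat c_2$ beforehand, we obtain an exact minimum from (c) and the addition of $\kappa\ge0$ from (d). We subtract $\kappa$ by adding it to all other registers. Maximum is (b). For negation, we keep each value of the program together with its negative, and perform every operation along with its mirror image.

Each operation takes $O(q)$ steps, and $q=2^{O(b)}$ registers suffice. At the end we subtract $\hat c_e$ from a copy of $\chi_e$ and move the result to the register of $e$.
\end{proof}

\subsection{The lower bound}

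\begin{theorem}\label{thm:lower}
For every large $m$ and every $\phi\ge m$ there is a $\phi$-smooth PTG $G$ with $m$ actions and no resets, in which each cost is uniform on an interval of length $1/\phi$, such that
\[
\Pr\big[L(G)\ge m^{\Omega(\log m/\log\log m)}\big]=1-o(1).
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:good} and~\ref{lem:t}, random targets and thresholds give a good outcome with probability $1-o(1)$. Fix a choice of them for which this probability, taken over the costs alone, is still $1-o(1)$. Apply Lemma~\ref{lem:machine} to the program of Lemma~\ref{lem:program}. Assign to the control wires of the switches their correct controls and the negatives of these, to the other control wires of the multiplier the numbers $-o_{j,\ell}$, and to the control wires of $u_0$ and $f_0$ the numbers $1$ and $-1$.

After the computation, open exactly the wires of the multiplier and the three wires into $u_0$ and $f_0$, and wait for time $W$. The registers no longer change. Measure levels relative to $x^*$. Each control wire now delivers exactly its assigned value, each free wire adds its $t$, and each tree wire adds $0$. By Lemma~\ref{lem:settle} all nodes involved equal their inputs. In particular $u_0$ is at level $1$ and $f_0$ at level $-1$.

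Now close the control wires of $u_0$ and $f_0$ simultaneously, and end the schedule two time units later. By \eqref{eq:drift}, at $s\in[0,2]$ time units after the closing, $u_0$ is at level $1-s$ and $f_0$ is at level $\min\{s-1,1-s\}$. Up to a shift of time, this is the function $f_0$ of Section~\ref{sec-mult}. Minima, maxima and slow nodes preserve continuity and keep slopes in $[-1,1]$. So all fast states further along follow their inputs exactly, and the level of each node $f_j$ is the function $f_j$. If the outcome is good, Lemma~\ref{lem:peaks} gives $F^J$ peaks of $f_J$, and each is an event point.

The schedule has $2^{O(b)}$ periods of length at most $W$, so the horizon $T$ and the number of actions are $2^{O(b)}$. All costs are at most $T$. Divide times by $T$, rates by $2$ and costs by $2T$. This preserves $L$ and brings all data into $[0,1]$, with noise of width $\eta/T=2^{-O(b)}$. Multiplying all rates and costs by a common factor below $1$ gives any smaller width.

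Given $m$, take the largest admissible $b$ for which both the number of actions and $T/\eta$ are at most $m$. Then $b=\Omega(\log m)$. Add isolated states, each with one action to $\perp$, until there are $m$ actions. We get $L\ge F^J=2^{\Omega(b^2/\log b)}=m^{\Omega(\log m/\log\log m)}$.
\end{proof}

\begin{remark}{\em
The construction does not need irrational data. The proof of Lemma~\ref{lem:good} gives a margin of $2\delta_i$ where the definition of a good outcome asks for $\delta_i$. Rounding the targets and thresholds to multiples of $\delta_J/2$ therefore changes no selection and keeps the outcome good. For $\phi=m$, all guards, rates and base costs can then be taken to be rationals with $O(\log^2m)$ bits.}
\end{remark}

\section{Matching upper bounds}\label{sec-upper}

In this section $T=1$ and all rates and costs are in $[0,1]$. The arguments apply equally to $G$ and to each $G^{[i]}$.

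\pp{Slacks.} Fix a slab. The set of states with finite values in it does not depend on the costs. Call an action \emph{internal} if it is available in the slab, is not a reset, and joins two such states other than $\perp$. For an internal action put
\[
\slack_e(y)=c_e+v_{d(e)}(y)-v_{s(e)}(y),
\]
and call $e$ \emph{tight} at $y$ if its slack is zero. Slacks are $1$-Lipschitz in $y$ by Theorem~\ref{thm:known}. The \emph{rank} of a set of actions is the number of its edges outside a spanning forest, directions being ignored.

\subsection{Bounding the number of event points in a window}

\begin{lemma}\label{lem:window}
Let $I$ be an open interval within a slab. Let $H$ be a set of internal actions that has no directed cycle and contains every internal action that is tight somewhere in $I$. Then $I$ contains at most $2n^32^{\rank H}$ event points.
\end{lemma}

\begin{proof}
Fix a number $\tau$ that is not a possible slope. Say that $v_k$ \emph{turns up} at $y$ if its slope passes from below $\tau$ to above $\tau$, and \emph{turns down} in the opposite case. Let $N_k$ be the larger of the numbers of turns of the two kinds in $I$.

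Let $k$ be a min state with finite value. For an action $e$ of $k$ available in the slab, let $g_e(y)$ be its cost plus the value of the configuration it leads to. If $e$ is not internal, $g_e$ is constant. By \eqref{eq:bellman}, $v_k\le g_e$ for all $e$, and the slopes of $v_k$ are at most $r_k$. Where all the inequalities $v_k\le g_e$ are strict, the slope equals $r_k$.

Suppose that $v_k$ turns up at $y$. Its slope just before $y$ is then less than $r_k$, so $v_k=g_e$ on an interval ending at $y$, for some $e$. Since $g_e\ge v_k$ after $y$, the function $g_e$ also turns up at $y$. Hence $e\in H$, and $v_{d(e)}$ turns up at $y$. Symmetrically, every downward turn of a max state is a downward turn of a successor in $H$. The two kinds of turns alternate, so in both cases
\[
N_k\le1+\sum_{e\in H,\ s(e)=k}N_{d(e)} .
\]
Thus $N_k$ is at most the number of directed paths in $H$ that start at $k$. Such a path is determined by its last state and its edges outside a spanning forest, so $N_k\le n2^{\rank H}$. Every event point in $I$ is a turn for one of $n$ states and one of at most $n$ choices of $\tau$.
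\end{proof}

\subsection{Few cycles are nearly tight}

The values depend on the costs, and Section~\ref{sec-game} shows that they can use this dependence to make cycles nearly tight. The next lemma limits what any Lipschitz dependence can achieve.

\begin{lemma}\label{lem:isolation}
Consider a directed multigraph with at most $m$ edges, where $m\ge64$. Let its costs $c$ be independent with densities at most $\phi$ on $[0,1]$. Let $p(c)$ be a vector of vertex potentials that is $K$-Lipschitz in the maximum norm, $K\ge1$. There is an $\epsilon\ge(mK\phi)^{-O(\log m/\log\log m)}$, depending only on $m,K,\phi$, such that the set
\[
H(c)=\{e:\ |c_e+p_{d(e)}(c)-p_{s(e)}(c)|\le\epsilon\}
\]
satisfies $\E[2^{\rank H(c)}]\le7$.
\end{lemma}

\begin{proof}
Write $\psi_e(c)=c_e+p_{d(e)}(c)-p_{s(e)}(c)$. This function is $(2K+1)$-Lipschitz. Let $\lambda=\lceil2m^3(2K+3)\phi\rceil$. At \emph{depth} $j$, divide $[0,1)$ into intervals of length $\lambda^{-j}$. Let $c^{(j)}$ be $c$ with each coordinate rounded down to the start of its interval.

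An interval of depth $j$ is \emph{thin} for $e$ if it contains $c_e$ with probability less than $\lambda^{-j}/m$. Let $B$ be the set of edges whose cost lies in a thin interval of some depth. The maximal thin intervals are disjoint, so each edge is in $B$ with probability at most $1/m$. Hence $\E[4^{|B|}]\le(1+3/m)^m<21$.

Let $H_0$ contain all edges. Let $H_j$ consist of those $e\in H_{j-1}$ for which the interval of depth $j$ containing $c_e$ is not thin and $|\psi_e(c^{(j)})|\le(2K+2)\lambda^{-j}$. Then $H_j$ is determined by $c^{(j)}$. Put $\nu_j=\rank H_j$. We claim that
\begin{equation}\label{eq:moment}
\E\big[m^{\nu_{j+1}}\mid c^{(j)}\big]\le8^{\nu_j}.
\end{equation}

First, $H_j$ has at most $8^{\nu_j}$ subgraphs that are unions of undirected cycles. To see this, delete the edges on no cycle and suppress the vertices of degree two. Each component becomes a loop or a graph of minimum degree at least three, so at most $3\nu_j$ edges remain. Every union of cycles corresponds to a subset of them.

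Fix such a subgraph $H'$, of rank $\nu$, and a spanning forest of it. The potentials cancel in the signed sum of $\psi_e$ around a cycle. So if $H'\subseteq H_{j+1}$, the signed sum of the costs around any cycle of $H'$ is at most $m(2K+3)\lambda^{-j-1}$ in absolute value. Once the costs on the forest are fixed, this confines each of the other $\nu$ costs to an interval of length $2m(2K+3)\lambda^{-j-1}$. Given $c^{(j)}$, the costs are independent, and those in $H_j$ have densities at most $m\phi\lambda^j$. Hence $H'\subseteq H_{j+1}$ has conditional probability at most $m^{-\nu}$. The union of the cycles of $H_{j+1}$ is one of these subgraphs and has rank $\nu_{j+1}$. Summing over $H'$ proves \eqref{eq:moment}.

Let $a=3/\log m\le1/2$. By \eqref{eq:moment} and Jensen's inequality, $\E[m^{\nu_{j+1}}]\le\E[m^{\nu_j}]^a$. Since $\nu_0\le m$, we get $\E[m^{\nu_R}]\le2$ as soon as $a^Rm\log m\le1$. This holds for some $R=O(\log m/\log\log m)$. Put $\epsilon=\lambda^{-R}$. The Lipschitz bound gives $H(c)\subseteq H_R\cup B$, and by the Cauchy--Schwarz inequality
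\[
\E[2^{\rank H(c)}]\le\big(\E[4^{\nu_R}]\,\E[4^{|B|}]\big)^{1/2}\le\sqrt{42}<7 .
\]
\end{proof}

\begin{theorem}\label{thm:upper}
For every $\phi$-smooth PTG $G$ with at most $m$ actions, $m\ge 64$, both $\E[L(G)]$ and the expected running time of the algorithm of \cite{HIM13} are at most $(m\phi)^{O(\log m/\log\log m)}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:known} it suffices to bound $\E[L]$ for each $G^{[i]}$ with $i\le n$. Let $\delta=1/(2m\phi)$, and call an action \emph{cheap} if its cost is below $\delta$. Condition on the set $A_0$ of cheap actions and on their costs, which are positive almost surely. The other costs remain independent, with densities at most $2\phi$ on $[\delta,1]$.

We first show that the finite values are Lipschitz in these costs. Whether Player~1 can force termination depends only on the state, the number of resets so far, and the slab or slab endpoint containing the time. There are $O(m^3)$ such classes. Where he can force termination, he can therefore do so within $O(m^3)$ moves, each costing at most $2$. So finite values are at most $V=O(m^3)$. If each non-cheap cost changes by at most $\zeta$ within $[\delta,1]$, the cost of each play changes by a factor of at most $1+\zeta/\delta$. So the values are $K$-Lipschitz with $K=V/\delta$. We extend them to costs in $[0,1]$ by rounding costs below $\delta$ up to $\delta$.

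Take $\epsilon$ from Lemma~\ref{lem:isolation}, for this $K$ and density $2\phi$. We may assume that $\epsilon\le\delta$. Let $\Delta$ be the minimum of $\epsilon$ and the cheap costs. Cut the slabs into at most $1/\Delta+2m+1$ intervals of length at most $\Delta$. For one of them, let $H$ consist of the internal actions whose slack at its midpoint is at most $\Delta/2$ in absolute value. Then $H$ contains all internal actions that are tight in the interval. It has no directed cycle, because the slacks around a directed cycle add up to its cost, and every cost is at least $\Delta$.

Apply Lemma~\ref{lem:isolation} to the non-cheap internal actions, with the values at the midpoint as potentials. It gives $\E[2^{\rank H}]\le7\cdot2^{|A_0|}$. By Lemma~\ref{lem:window}, the conditional expectation of $L$ is at most $m^{O(1)}2^{|A_0|}/\Delta$. It is also at most the worst-case bound $L_{\max}=m^{O(1)}12^n$. Therefore
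\[
\E[L]\le m^{O(1)}\,\E\Big[2^{|A_0|}\Big(\frac1\epsilon+\sum_{e\in A_0}\min\{1/c_e,L_{\max}\}\Big)\Big].
\]
We have $\E[2^{|A_0|}]\le(1+\phi\delta)^m\le2$ and $\E[\min\{1/c_e,L_{\max}\}]\le\phi(1+\ln L_{\max})$. By independence, the expectation on the right is at most $2/\epsilon+4m\phi(1+\ln L_{\max})$.
\end{proof}

\begin{theorem}\label{thm:dag}
If the graph of a $\phi$-smooth PTG $G$ is acyclic, then $\E[L(G)]=O(n^3m^2\phi)$.
\end{theorem}

\begin{proof}
Cut the slabs into $O(m^2\phi)$ intervals of length at most $\Delta=1/(2m^2\phi)$. Fix one with midpoint $y$, and define $H$ as in the previous proof. Reveal the costs one at a time, state by state in reverse topological order. When $c_e$ is revealed, $v_{d(e)}(y)$ is already determined.

Call an internal action $e$ \emph{crowded} if $c_e+v_{d(e)}(y)$ is within $\Delta$ of the corresponding number for an internal action of the same state that was revealed earlier. Given the earlier costs, this has probability at most $2m\Delta\phi=1/m$. Deleting the crowded actions from $H$ leaves an acyclic graph with out-degrees at most one, which is a forest. So $\E[2^{\rank H}]\le(1+1/m)^m<3$, and Lemma~\ref{lem:window} applies.
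\end{proof}

\section{Concluding remarks}

Under inverse polynomial perturbations of the costs, the time needed to solve one-clock priced timed games is $m^{\Theta(\log m/\log\log m)}$, and the sweep-line algorithm attains this bound. Noise thus removes the exponential behavior but not the superpolynomial behavior.

The lower bound leaves three questions open. It concerns the size of the full solution, and says nothing about computing the value of a single configuration. It uses registers with equal rates, so it does not cover perturbations of the rates. Finally, it uses guards, to operate the valves, to add constants and to start the first peak at an exact height. For the simple games of \cite{HIM13}, which have no guards, we have proved only the upper bounds. We expect that guards can be avoided.

\begin{conjecture}
Theorem~\ref{thm:lower} holds for games in which every action is always available.
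\end{conjecture}

\end{document}
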